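\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\M}{\mathcal M}
\newcommand{\D}{\mathcal D}
\newcommand{\W}{\mathcal W}
\newcommand{\loc}{\mathrm{loc}}

\title{A short proof of the profile decomposition\\
for a critical Grushin embedding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the profile decomposition of Deng and Yang for
the embedding
\[
 \left(\int_{\R^{m+n}}(1+|x|^2)^{n/(Q-2)}|u|^q\right)^{2/q}
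 \leq C\int_{\R^{m+n}}
 \bigl(|\nabla_xu|^2+|x|^2|\nabla_yu|^2+a|u|^2\bigr),
\]
with \(m,n\geq1\), \(Q=m+2n\), \(q=2Q/(Q-2)\) and \(a>0\).
The difference \(u(x,y)-u(2x,y)\) controls the mass of \(u\) and
satisfies Hardy's inequality in every dimension.  One sum over Whitney
boxes then gives a refined inequality on the whole space.  The three
families of frames lie in one affine group, so they can be treated
together, with explicit cutoffs.  The mass left after \(J\) profiles is
\(O(J^{-2/(Q-2)})\), and this exponent is optimal.
\end{abstract}

\noindent\textbf{Keywords.} Grushin operator; profile decomposition;
Hardy inequality; Whitney decomposition; refined Sobolev inequality.

\medskip
\noindent\textbf{2020 Mathematics Subject Classification.} 46E35, 35J70,
35B33.

\section{Introduction}

Fix \(m,n\geq1\) and \(a>0\).  For \((x,y)\in\R^m\times\R^n\), write
\[
 N=m+n,\quad Q=m+2n,\quad q=\frac{2Q}{Q-2},\quad
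 \nabla_Gu=(\nabla_xu,|x|\nabla_yu),\quad
 \mu(x)=(1+|x|^2)^{n/(Q-2)}.
\]
The energy and the mass of a real function \(u\) are
\[
 \E_a(u)=\int_{\R^N}\bigl(|\nabla_Gu|^2+au^2\bigr),\qquad
 \M(u)=\int_{\R^N}\mu|u|^q.
\]
Completing \(C_c^\infty(\R^N)\) in the norm \(\E_a^{1/2}\) gives a
Hilbert space \(H_a\).  Our subject is the loss of compactness of the
embedding \(H_a\subset L^q(\mu\,dx\,dy)\).

Euclidean profile decompositions are due to Solimini \cite{Solimini}
and G\'erard \cite{Gerard}, following Lions \cite{Lions} and Struwe
\cite{Struwe}.  Abstract versions appear in \cite{TF}, and subcritical
embeddings on manifolds of bounded geometry in \cite{ST}.  For the
homogeneous Grushin inequality and its link with hyperbolic space, see
\cite{Beckner,Monti,BS}.  Extremals for fractional variants are
obtained in \cite{Esfahani,MSS}.  The decomposition for the embedding
above is the main theorem of Deng and Yang \cite[Theorem~1.1]{DY}.
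Theirs is the only earlier proof that we know.  It combines annular
interpolation, a recurrence for transverse averages, a harmonic
oscillator estimate, and an abstract extraction criterion with
diagonally selected cutoffs.  We prove the full theorem without these
tools.

There are three models, called finite, singular and escape, and
labelled \(F,G,E\).  The first is
\((H_F,\E_F,\M_F)=(H_a,\E_a,\M)\).  The other two have
\[
 \E_G(p)=\int|\nabla_Gp|^2,\qquad
 \E_E(p)=\int\bigl(|\nabla p|^2+ap^2\bigr),\qquad
 \M_G(p)=\M_E(p)=\int|p|^q.
\]
Their spaces \(H_G=D_G^{1,2}\) and \(H_E=H^1(\R^N)\) are the energy
completions of \(C_c^\infty(\R^N)\).

Let \(\Gamma\) be the group of maps
\(g(\xi,\eta)=(X+r\xi,b+t\eta)\), where \(X\in\R^m\), \(b\in\R^n\) and
\(r,t>0\).  The pullback by \(g\) is
\[
 T_gu=r^{-1}(r^mt^n)^{1/2}\,u\circ g.
\]
A \emph{frame} is a sequence \((g_k)\subset\Gamma\) of one of the
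following types, with \(b_k\) arbitrary.  Each type comes with a cutoff
\(\chi_k\), built from a fixed \(\chi\in C_c^\infty(\R^N)\) equal to one
near the origin:
\begin{equation}\label{eq:frames}
\begin{array}{llll}
 F:& X_k=0,\quad r_k=t_k=1,& \chi_k=1;&\\[2pt]
 G:& X_k=0,\quad r_k\to0,\quad t_k=r_k^2,&
 \chi_k=\chi(\xi/\lambda_k,\eta/\lambda_k^2),&\lambda_k=r_k^{-1/2};\\[2pt]
 E:& r_k=1,\quad t_k=|X_k|\to\infty,&
 \chi_k=\chi(\xi/\lambda_k,\eta/\lambda_k),&\lambda_k=|X_k|^{1/2}.
\end{array}
\end{equation}
The \emph{realization} of \(p\in H_\tau\) in a frame of type \(\tau\) is
\[
 R_kp=T_{g_k}^{-1}(\chi_kp).
\]
Frames \((g_k)\) and \((h_k)\) are \emph{orthogonal} if
\(g_k^{-1}h_k\) leaves every compact subset of \(\Gamma\).  These are
the frames, realizations and orthogonality relations of \cite{DY};
see \eqref{eq:orthogonality}.  With
\(\mathcal Q_\rho=\{|x|<\rho,\ |y|<\rho^2\}\), the gauges of \cite{DY}
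are
\begin{align*}
 \Theta_F(u)&=\sup_{b}\int_{\{|x|<80,\ |y-b|<80\}}u^2,\\
 \Theta_G(u)&=\sup_{0<\rho<2/5}\ \sup_b\ \rho^{-2}
 \int_{(0,b)+\mathcal Q_\rho}u^2,\\
 \Theta_E(u)&=\sup_{|X|>20}\ \sup_b
 \int_{\{|x-X|<80,\ |y-b|<80|X|\}}u^2.
\end{align*}
Put \(\Theta=\max\{\Theta_F,\Theta_G,\Theta_E\}\).

\begin{theorem}\label{thm:main}
Suppose that \(L=\sup_k\E_a(u_k)<\infty\).  Along a subsequence, one can
find \(J_*\in\mathbb N_0\cup\{\infty\}\), pairwise orthogonal frames
\((g_k^j)\) of types \(\tau_j\), and nonzero \(p^j\in H_{\tau_j}\),
\(1\leq j\leq J_*\), with the following properties.  Write
\[
 J^\sharp=\min\{J,J_*\},\qquad
 w_k^J=u_k-\sum_{j=1}^{J^\sharp}R_k^jp^j.
\]
\begin{enumerate}[label=\textup{(\roman*)}]
\item For each \(J\geq1\),
\begin{align}
 \E_a(u_k)&=\sum_{j=1}^{J^\sharp}\E_{\tau_j}(p^j)+\E_a(w_k^J)+o_k(1),
 \label{eq:energy}\\
 \M(u_k)&=\sum_{j=1}^{J^\sharp}\M_{\tau_j}(p^j)+\M(w_k^J)+o_k(1).
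 \label{eq:mass}
\end{align}
In particular, \(\sum_{j=1}^{J_*}\E_{\tau_j}(p^j)\leq\limsup_k\E_a(u_k)\).
\item For each \(J\geq1\), \(w_k^J\rightharpoonup0\) in \(H_a\).  For
\(j\leq J^\sharp\), \(T_{g_k^j}w_k^J\rightharpoonup0\) in \(H_a\), in
\(D_G^{1,2}\), or in \(H^1\) of every ball, according as
\(\tau_j=F,G,E\).
\item For each \(J\geq1\), with \(C=C(m,n,a)\),
\begin{equation}\label{eq:rate}
 \limsup_k\Theta(w_k^J)\leq\frac{CL}{J+1},\qquad
 \limsup_k\M(w_k^J)\leq\frac{CL^{q/2}}{(J+1)^{2/(Q-2)}}.
\end{equation}
Thus \(\lim_J\limsup_k\M(w_k^J)=0\).  If \(J_*<\infty\), then
\(\Theta(w_k^{J_*})\to0\) and \(\M(w_k^{J_*})\to0\).
\item The realizations are synchronized.  They do not depend on \(J\),
the energy and mass of \(R_k^jp^j\) tend to \(\E_{\tau_j}(p^j)\) and
\(\M_{\tau_j}(p^j)\), and for \(i\ne j\),
\[
 \langle R_k^ip^i,R_k^jp^j\rangle_{H_a}\to0,\qquad
 \M(R_k^ip^i+R_k^jp^j)-\M(R_k^ip^i)-\M(R_k^jp^j)\to0.
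\]
\end{enumerate}
\end{theorem}

The mass bound in \cite{DY} has an unspecified exponent \(\gamma>0\).
Remark \ref{rem:sharp} shows that \(\gamma=2/(Q-2)\) cannot be improved.

The two compactness theorems of \cite[Theorems~1.2 and~1.5]{DY} follow
quickly.  Set
\[
 S_\tau=\inf_{p\in H_\tau\setminus\{0\}}
 \frac{\E_\tau(p)}{\M_\tau(p)^{2/q}},\qquad
 I_\tau=\frac12\E_\tau-\frac1q\M_\tau.
\]

\begin{corollary}\label{cor:min}
One has \(0<S_F\leq\min\{S_G,S_E\}\).  If \(\M(u_k)=1\) and
\(\E_a(u_k)\to S_F\), then, along a subsequence,
\(\E_a(u_k-R_kp)\to0\) in a frame of some type \(\tau\) with
\(S_\tau=S_F\).  Here \(p\) is an extremal for \(S_\tau\) of mass one.
If \(S_F<\min\{S_G,S_E\}\), then \(S_F\) is attained and the subsequence
converges in \(H_a\) after translations in \(y\).
\end{corollary}

\begin{corollary}\label{cor:ps}
If \(I_F(u_k)\to c\) and \(I_F'(u_k)\to0\) in \(H_a^*\), then Theorem
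\ref{thm:main} applies with \(J_*<\infty\) and \(\E_a(w_k^{J_*})\to0\).
Each \(p^j\) is a critical point of \(I_{\tau_j}\), and
\[
 \E_{\tau_j}(p^j)=\M_{\tau_j}(p^j)\geq S_{\tau_j}^{Q/2},\qquad
 c=\sum_jI_{\tau_j}(p^j)=\frac1Q\sum_j\E_{\tau_j}(p^j).
\]
\end{corollary}

\begin{remark}
Near \(x=0\), a Whitney decomposition requires control of
\(\int u^2/|x|^2\), and Hardy's inequality fails for \(m=1,2\).  We apply
the decomposition to \(u(x,y)-u(2x,y)\) instead.  The contraction factor
\(2^{-m/q}\) that recovers \(u\) already drives the recurrence in
\cite{DY}.  Comparing dyadic layers and absorbing a contraction is also
a known route to Hardy inequalities; see, for example, \cite{Dyda}.
The summation over boxes is Lions' argument \cite[Lemma~I.1]{Lions}, in
the \(L^q\) form used in \cite[Section~2]{ST}.  The selection of almost
largest profiles follows \cite{Gerard,TF,DY}.  The rate in
\eqref{eq:rate} is that of best \(J\)-term approximation for
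\(\ell^2\subset\ell^q\); compare \cite{BCK}.
\end{remark}

The proof of Theorem \ref{thm:main} quotes two results.  The first is
the Sobolev--Rellich theorem: since \(1/q=1/2-1/Q>1/2-1/N\), the space
\(H^1\) embeds in \(L^q\) on \(\R^N\), and compactly so on cubes.  The
second is the Brezis--Lieb lemma \cite{BL}: if \((f_k)\) is bounded in
\(L^q\) and \(f_k\to f\) almost everywhere, then
\(\|f_k\|_q^q-\|f_k-f\|_q^q\to\|f\|_q^q\).  Unless stated otherwise,
constants depend only on \(m,n,a\).

Section 2 proves the refined inequality.  Section 3 treats frames and
the subtraction of one profile.  Section 4 proves Theorem
\ref{thm:main}, and Section 5 deduces the corollaries.

\section{Whitney boxes and a refined inequality}

Tile \(\R^m\setminus\{0\}\) by dyadic cubes as follows.  Outside
\([-1,1]^m\), take the unit lattice cubes.  For \(j\geq1\), divide
\([-2^{1-j},2^{1-j}]^m\setminus[-2^{-j},2^{-j}]^m\) into cubes of side
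\(2^{-j}\).  For each cube \(I\), with centre \(X\) and side \(r\), tile
\(\R^n\) by cubes \(I'\) of side \(r|X|\).  The boxes \(I\times I'\) form
a family \(\W_0\) that tiles \(\R^N\) up to a null set.  Put
\[
 \sigma(x,y)=(2x,y),\qquad \W=\W_0\cup\{\sigma B:B\in\W_0\}.
\]
A box \(B\in\W\) with centre \((X,b)\) and sides \(r\) in \(x\) and
\(t\) in \(y\) satisfies
\begin{equation}\label{eq:whitney}
 |x|\asymp|X|\ \text{ on }B,\qquad r\asymp\min\{1,|X|\},\qquad
 t\asymp r|X|.
\end{equation}
Define
\[
 \M(u;B)=\int_B\mu|u|^q,\qquad \Lambda(u)=\sup_{B\in\W}\M(u;B).
\]

\begin{lemma}\label{lem:box}
For \(B\in\W\) and \(f\in C_c^\infty(\R^N)\),
\[
 \M(f;B)^{2/q}\leq C\int_B\bigl(|\nabla_Gf|^2+(1+|x|^{-2})f^2\bigr).
\]
\end{lemma}

\begin{proof}
Rescaling the Sobolev inequality of the unit cube gives
\[
 \left(\int_B|f|^q\right)^{2/q}\leq Cr^2|B|^{-2/Q}
 \int_B\left(|\nabla_xf|^2+\frac{t^2}{r^2}|\nabla_yf|^2
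 +\frac{f^2}{r^2}\right).
\]
By \eqref{eq:whitney}, on \(B\) we have \(t/r\asymp|x|\) and
\(r^{-2}\asymp1+|x|^{-2}\).  Also \(|B|\asymp r^N|X|^n\), so
\[
 \mu(x)^{2/q}\,r^2|B|^{-2/Q}
 \asymp\left(\frac{(1+|X|^2)r^2}{|X|^2}\right)^{n/Q}\asymp1.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:refined}
For \(u\in H_a\),
\begin{equation}\label{eq:refined}
 \M(u)\leq C\,\E_a(u)\,\Lambda(u)^{1-2/q}.
\end{equation}
Moreover, for \(\tau\in\{F,G,E\}\) and \(p\in H_\tau\),
\begin{equation}\label{eq:sobolev}
 \|p\|_q^2\leq\M_\tau(p)^{2/q}\leq C\E_\tau(p).
\end{equation}
\end{proposition}

\begin{proof}
Take \(u\in C_c^\infty\) and set \(f=u-u\circ\sigma\).  Since
\(\mu(x/2)\leq\mu(x)\), every measurable set \(A\) satisfies
\(\M(u\circ\sigma;A)\leq2^{-m}\M(u;\sigma A)\).  Minkowski's inequality,
on \(\R^N\) and on a box, gives
\begin{equation}\label{eq:contraction}
 (1-2^{-m/q})\M(u)^{1/q}\leq\M(f)^{1/q},\qquad
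 \M(f;B)\leq2^q\Lambda(u)\quad(B\in\W_0).
\end{equation}
Next, \(f(x,y)=-\int_1^2x\cdot(\nabla_xu)(sx,y)\,ds\).  Therefore
\[
 \bigl\|f/|x|\bigr\|_2\leq\int_1^2s^{-m/2}\,ds\;\|\nabla_xu\|_2
 \leq\|\nabla_xu\|_2.
\]
Together with \(\E_a(u\circ\sigma)\leq2\E_a(u)\), this yields
\[
 \int_{\R^N}\bigl(|\nabla_Gf|^2+(1+|x|^{-2})f^2\bigr)\leq C\E_a(u).
\]
By \eqref{eq:contraction} and Lemma \ref{lem:box},
\[
 \M(u)\leq C\sum_{B\in\W_0}\M(f;B)
 \leq C\Lambda(u)^{1-2/q}\sum_{B\in\W_0}\M(f;B)^{2/q}
 \leq C\Lambda(u)^{1-2/q}\E_a(u).
\]
As \(\Lambda\leq\M\), we also get \(\M(u)^{2/q}\leq C\E_a(u)\).  The
norms \(\M^{1/q}\) and \(\Lambda^{1/q}\) are thus continuous for the
energy norm, and both inequalities extend to \(H_a\).

This proves \eqref{eq:sobolev} for \(\tau=F\).  Applied to
\(r^{-(Q-2)/2}p(x/r,y/r^2)\), with \(p\in C_c^\infty\), it gives
\(\|p\|_q^2\leq C(\E_G(p)+ar^2\|p\|_2^2)\).  Letting \(r\to0\) settles
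\(\tau=G\).  The case \(\tau=E\) is the Euclidean embedding.
\end{proof}

In particular, each \(H_\tau\) is a space of \(L^q\) functions.
Derivatives are distributional, with \(|x|\nabla_yp=\nabla_y(|x|p)\).

\section{Frames and orthogonality}

\subsection{Pullbacks and profiles}

For \(g\in\Gamma\), the operator \(U_g\Phi=(r^mt^n)^{1/2}\Phi\circ g\) is
unitary on \(L^2(\R^N;\R^{N+1})\).  We have \(U_{gh}=U_hU_g\) and
\(T_{gh}=T_hT_g\).  Put \(\D u=(\nabla_Gu,\sqrt a\,u)\), so that
\(\E_a(u)=\|\D u\|_2^2\).

Fix a frame of type \(\tau\), and abbreviate \(T_k=T_{g_k}\),
\(U_k=U_{g_k}\).  For \(v=T_ku\), a change of variables gives
\begin{equation}\label{eq:pullback}
 U_k\D u=\D_kv:=(\nabla_\xi v,\,c_k\nabla_\eta v,\,\sqrt a\,r_kv),\qquad
 \M(u)=\int\mu_k|v|^q.
\end{equation}
The coefficients depend only on \(\xi\).  They converge locally
uniformly, and \(\D_\tau,\mu_\tau\) denote the limits of \(\D_k,\mu_k\):
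\[
\begin{array}{c|c|c|c|c|c}
 \tau&c_k&\mu_k&\D_\tau p&\mu_\tau&\Omega_\tau\\ \hline
 F&|\xi|&\mu(\xi)&(\nabla_Gp,\sqrt a\,p)&\mu&\{\xi\ne0\}\\
 G&|\xi|&\mu(r_k\xi)&(\nabla_Gp,0)&1&\{\xi\ne0\}\\
 E&|X_k+\xi|/|X_k|&|X_k|^{-2n/(Q-2)}\mu(X_k+\xi)&
 (\nabla p,\sqrt a\,p)&1&\R^N
\end{array}
\]
Here \(\Omega_\tau\) is the set where \(\lim c_k>0\).  Note that
\(\E_\tau(p)=\|\D_\tau p\|_2^2\) and \(\M_\tau(p)=\int\mu_\tau|p|^q\).

A bounded sequence \((u_k)\subset H_a\) \emph{has profile} \(p\) in the
frame if \(T_ku_k\to p\) in \(L^2_{\loc}(\R^N)\).

\begin{lemma}\label{lem:profile}
In any frame, a bounded sequence has a subsequence with a profile.
If \((u_k)\) has profile \(p\), then \(p\in H_\tau\) and
\[
 T_ku_k\to p\ \text{ in }L^q_{\loc}(\Omega_\tau),\qquad
 U_k\D u_k\rightharpoonup\D_\tau p\ \text{ in }L^2.
\]
Also \(T_ku_k\rightharpoonup p\) in \(H_\tau\) if \(\tau=F,G\), and in
\(H^1\) of every ball if \(\tau=E\).  A bounded sequence has profile zero
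if and only if \(U_k\D u_k\rightharpoonup0\).
\end{lemma}

\begin{proof}
Put \(v_k=T_ku_k\).  By \eqref{eq:sobolev} and \eqref{eq:pullback}, the
sequence is bounded, for large \(k\), in \(L^q\) of each ball and in
\(H^1\) of each compact cube in \(\Omega_\tau\).  By Rellich's theorem,
a subsequence converges to some \(p\) in \(L^q_{\loc}(\Omega_\tau)\) and
almost everywhere on \(\R^N\).  The \(L^q\) bound and Vitali's theorem
give
\begin{equation}\label{eq:vitali}
 v_k\to p\quad\text{in }L^s_{\loc}(\R^N),\qquad1\leq s<q.
\end{equation}
Since \(c_k\nabla_\eta v_k=\nabla_\eta(c_kv_k)\), it follows that
\(\D_kv_k\to\D_\tau p\) in distributions.  This sequence is bounded in
\(L^2\), so it converges weakly there.  For \(\tau=E\), this gives
\(p\in H^1(\R^N)\) and the local weak convergence.  For \(\tau=F,G\),
the sequence \((v_k)\) is bounded in the Hilbert space \(H_\tau\), and
its weak limit must be \(p\).

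The argument applies to every subsequence.  Hence, if \((u_k)\) has a
profile, these limits hold for the whole sequence.  The last assertion
follows in the same way, since \(\D_\tau\) is injective on \(H_\tau\).
\end{proof}

\subsection{Pairs of frames}

Let \(g_k,h_k\) have parameters \((X_k,b_k,r_k,t_k)\) and
\((\tilde X_k,\tilde b_k,\tilde r_k,\tilde t_k)\).  The parameters of
\(g_k^{-1}h_k\) are
\(((\tilde X_k-X_k)/r_k,(\tilde b_k-b_k)/t_k,\tilde r_k/r_k,
\tilde t_k/t_k)\).  Frames of different types are therefore always
orthogonal.  For equal types, orthogonality means
\begin{equation}\label{eq:orthogonality}
 |X_k-\tilde X_k|+\left|\log\frac{t_k}{\tilde t_k}\right|
 +\frac{|b_k-\tilde b_k|}{t_k+\tilde t_k}\longrightarrow\infty.
\end{equation}
For \(F,G,E\), this is the respective condition in \cite[Section~4]{DY}.

\begin{lemma}\label{lem:pairs}
Let \((g_k)\) and \((h_k)\) be frames.
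\begin{enumerate}[label=\textup{(\roman*)}]
\item If they are orthogonal, then
\(U_{h_k}U_{g_k}^{-1}\Phi\rightharpoonup0\) for every \(\Phi\in L^2\).
\item If a sequence has profile zero in \((g_k)\) and a nonzero profile
in \((h_k)\), then the frames are orthogonal.
\end{enumerate}
\end{lemma}

\begin{proof}
Put \(\gamma_k=g_k^{-1}h_k\), so that
\(U_{h_k}U_{g_k}^{-1}=U_{\gamma_k}\).  For (i), by density it suffices to
pair bounded functions \(\Phi,\Psi\) supported in a cube \(K\).  If
\(\gamma\) has parameters \((X,b,r,t)\), then
\[
 |\langle U_\gamma\Phi,\Psi\rangle|
 \leq C_{\Phi,\Psi}(r^mt^n)^{1/2}|K\cap\gamma^{-1}K|
 \leq C'_{\Phi,\Psi}\min\{r,r^{-1}\}^{m/2}\min\{t,t^{-1}\}^{n/2}.
\]
If \(r,t\) stay bounded and \(|X|+|b|\) is large, the intersection is
empty.  So the pairing tends to zero as \(\gamma\) leaves compact sets.

For (ii), suppose that a subsequence of \((\gamma_k)\) stays in a compact
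set.  Along it, \(T_{h_k}u_k=T_{\gamma_k}T_{g_k}u_k\to0\) in
\(L^2_{\loc}\), a contradiction.
\end{proof}

\subsection{Realization and subtraction}

\begin{lemma}\label{lem:realization}
Let \(p\in H_\tau\), and fix a frame of type \(\tau\).  Then
\(R_kp\in H_a\) and
\begin{equation}\label{eq:strong}
 \D_k(\chi_kp)\to\D_\tau p\ \text{ in }L^2,\qquad
 \mu_k^{1/q}\chi_kp\to\mu_\tau^{1/q}p\ \text{ in }L^q.
\end{equation}
Consequently \(\E_a(R_kp)\to\E_\tau(p)\) and \(\M(R_kp)\to\M_\tau(p)\).
The sequence \((R_kp)\) has profile \(p\) in this frame and profile zero
in every orthogonal frame.
\end{lemma}

\begin{proof}
For type \(F\), both relations in \eqref{eq:strong} are equalities.
For type \(E\), \(\chi_kp\to p\) in \(H^1\) and \(L^q\).  Since
\(\lambda_k/|X_k|\to0\), both \(c_k\) and \(\mu_k\) tend to one uniformly
on \(\operatorname{supp}\chi_k\).

For type \(G\), the support of \(\chi_k\) has measure
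\(O(\lambda_k^Q)\), and \(|\nabla_G\chi_k|=O(\lambda_k^{-1})\).  The
support of \(\nabla\chi_k\) leaves every compact set.  H\"older's
inequality with \(1/2=1/q+1/Q\) gives
\[
 \|p\nabla_G\chi_k\|_2\leq C_\chi
 \|p\|_{L^q(\operatorname{supp}\nabla\chi_k)}\to0,\qquad
 r_k\|\chi_kp\|_2\leq C_\chi r_k\lambda_k\|p\|_q\to0.
\]
Also \(\mu_k\to1\) uniformly on \(\operatorname{supp}\chi_k\), because
\(r_k\lambda_k\to0\).  Dominated convergence completes the proof of
\eqref{eq:strong}.

For fixed \(k\), the same estimates bound \(\|\D_k(\chi_kp)\|_2\) by a
multiple of \(\|p\|_{H_\tau}\).  Since \(R_k\) preserves
\(C_c^\infty\), density gives \(R_kp\in H_a\).  The energy and mass
limits follow from \eqref{eq:pullback}, and \(T_kR_kp=\chi_kp\to p\)
locally.  Finally, in an orthogonal frame \((h_k)\),
\[
 U_{h_k}\D R_kp=U_{h_k}U_{g_k}^{-1}\D_\tau p+o_{L^2}(1)\rightharpoonup0
\]
by Lemma \ref{lem:pairs}(i).  Apply Lemma \ref{lem:profile}.
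\end{proof}

\begin{remark}
We used only \(\lambda_k\to\infty\), together with \(r_k\lambda_k\to0\)
or \(\lambda_k/|X_k|\to0\).  These are the admissible radii of
\cite{DY}.  By \eqref{eq:strong}, any two such choices give realizations
that differ by \(o(1)\) in \(H_a\).
\end{remark}

\begin{lemma}\label{lem:subtraction}
If \((u_k)\) has profile \(p\) in a frame of type \(\tau\), then
\[
 \E_a(u_k)=\E_\tau(p)+\E_a(u_k-R_kp)+o(1),\qquad
 \M(u_k)=\M_\tau(p)+\M(u_k-R_kp)+o(1).
\]
\end{lemma}

\begin{proof}
Put \(\Phi_k=U_k\D u_k\), \(f_k=\mu_k^{1/q}T_ku_k\) and
\(f=\mu_\tau^{1/q}p\).  Then \(\E_a(u_k)=\|\Phi_k\|_2^2\) and
\(\M(u_k)=\|f_k\|_q^q\).  By \eqref{eq:strong},
\[
 \E_a(u_k-R_kp)=\|\Phi_k-\D_\tau p\|_2^2+o(1),\qquad
 \M(u_k-R_kp)=\|f_k-f\|_q^q+o(1).
\]
The energy identity follows from \(\Phi_k\rightharpoonup\D_\tau p\).
Every subsequence of \((f_k)\) has a further subsequence converging to
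\(f\) almost everywhere.  The Brezis--Lieb lemma gives the mass identity.
\end{proof}

\section{Vanishing and extraction}

The \emph{defect} \(d\) of a bounded sequence is the supremum of
\(\E_\tau(p)\) over all profiles \(p\) of all its subsequences, in all
frames.  It does not increase on passing to a subsequence.  By Lemma
\ref{lem:subtraction}, \(d\leq\limsup_k\E_a(u_k)\).

\begin{proposition}\label{prop:defect}
If \((u_k)\) has defect \(d\) and \(\limsup_k\E_a(u_k)\leq L\), then
\[
 \limsup_k\M(u_k)\leq CLd^{q/2-1},\qquad \limsup_k\Theta(u_k)\leq Cd.
\]
\end{proposition}

\begin{proof}
We estimate \(\Lambda,\Theta_F,\Theta_E,\Theta_G\) in turn.  In each
case, pass to a subsequence realizing the limit superior, and choose a
set \(B_k\), with centre \((X_k,b_k)\), that realizes the supremum up to
\(1/k\).  We then choose a frame \((g_k)\) with the same \(b_k\).  After a
further subsequence, \((u_k)\) has a profile \(p\) in it, and
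\(\E_\tau(p)\leq d\).

For \(\Lambda\), we may assume that \(|X_k|\) tends to zero, to infinity,
or to a positive number.  Take, respectively, the \(G\) frame with
\(r_k=|X_k|\), the \(E\) frame at \(X_k\), or the \(F\) frame.  By
\eqref{eq:whitney}, the sets \(g_k^{-1}B_k\) lie in one compact set
\(K\subset\Omega_\tau\).  Lemma \ref{lem:profile} and
\eqref{eq:sobolev} give
\[
 \M(u_k;B_k)\leq\int_K\mu_k|T_ku_k|^q
 \longrightarrow\int_K\mu_\tau|p|^q\leq Cd^{q/2}.
\]
The constant does not depend on \(K\).  Now \eqref{eq:refined} proves the
first assertion.

For \(\Theta_F\) and \(\Theta_E\), we may assume that \((X_k)\) is
bounded or that \(|X_k|\to\infty\).  Take the \(F\) frame or the \(E\)
frame at \(X_k\).  In both cases \(T_k\) preserves \(L^2\) norms, and the
sets \(g_k^{-1}B_k\) lie in one compact set \(K\).  Hence
\[
 \int_{B_k}u_k^2\leq\int_K(T_ku_k)^2\longrightarrow\int_Kp^2\leq d/a.
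\]

For \(\Theta_G\), we may assume that the radii \(\rho_k\) converge to
some \(\rho\geq0\).  If \(\rho=0\), take the \(G\) frame with
\(r_k=\rho_k\), and put \(s=1\).  If \(\rho>0\), take the \(F\) frame, and
put \(s=\rho\).  In both cases,
\[
 \rho_k^{-2}\int_{B_k}u_k^2\longrightarrow s^{-2}\int_{\mathcal Q_s}p^2
 \leq|\mathcal Q_1|^{2/Q}\|p\|_q^2\leq Cd.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let \(e\) be the identity frame, of type \(F\) with \(b_k=0\).  Along a
subsequence, \((u_k)\) has a profile \(p\) in \(e\).  If \(p=0\), put
\(\iota=0\) and \(w_k^0=u_k\).  Otherwise put \(\iota=1\), \(g^1=e\),
\(p^1=p\) and \(w_k^1=u_k-p\).  By Lemma \ref{lem:subtraction}, the
following statement holds for \(J=\iota\).
\begin{quote}
\((\ast_J)\) Along an infinite index set \(\mathcal N_J\), the frames
\(g^1,\dots,g^J\) are pairwise orthogonal, \eqref{eq:energy} and
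\eqref{eq:mass} hold with \(J\) terms, and \(w^J\) has profile zero in
\(e,g^1,\dots,g^J\).
\end{quote}

Assume \((\ast_J)\), and let \(d_J\) be the defect of
\((w_k^J)_{k\in\mathcal N_J}\).  If \(d_J=0\), stop with \(J_*=J\).
Otherwise choose \(\mathcal N_{J+1}\subset\mathcal N_J\) and a frame
\(g^{J+1}\) in which \(w^J\) has a profile \(p^{J+1}\) with
\[
 \E_{\tau_{J+1}}(p^{J+1})\geq d_J/2.
\]
By Lemma \ref{lem:pairs}(ii), this frame is orthogonal to
\(e,g^1,\dots,g^J\).  Put \(w_k^{J+1}=w_k^J-R_k^{J+1}p^{J+1}\).  Lemmas
\ref{lem:realization} and \ref{lem:subtraction} give \((\ast_{J+1})\).

We claim that \(d_{J+1}\leq d_J\).  Suppose that a subsequence of
\(w^{J+1}\) has a nonzero profile in a frame \(h\).  Along it, \(h\) is
orthogonal to \(g^{J+1}\) by Lemma \ref{lem:pairs}(ii).  So
\(R_k^{J+1}p^{J+1}\) has profile zero in \(h\), and \(w^J\) has the same
profile there as \(w^{J+1}\).  This proves the claim.  The energy
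splitting now gives
\[
 d_J\leq\limsup_k\E_a(w_k^J)
 \leq L-\sum_{j=\iota+1}^J\E_{\tau_j}(p^j)
 \leq L-\frac{J-\iota}2\,d_J.
\]
Since \(\iota\leq1\), we obtain \(d_J\leq2L/(J+1)\).

If the process stops, use the subsequence \(\mathcal N_{J_*}\).
Otherwise put \(J_*=\infty\) and take a diagonal subsequence, contained
in each \(\mathcal N_J\) apart from finitely many terms.  The finitely
many missing terms of each frame may be chosen freely.  Then
\((\ast_J)\) gives (i), and with Lemma \ref{lem:profile} it gives (ii).
Proposition \ref{prop:defect} gives (iii), because
\(q/2-1=2/(Q-2)\) and a terminal remainder has defect zero.

The limits for a single realization in (iv) are in Lemma
\ref{lem:realization}.  For \(i\ne j\), that lemma also shows that
\(R_k^ip^i+R_k^jp^j\) has profile \(p^i\) in \(g^i\).  Lemma
\ref{lem:subtraction}, applied to this sum, gives both interaction
limits.
\end{proof}

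By (ii) and Lemma \ref{lem:realization}, \(p^j\) is also the profile of
\((u_k)\) itself in \(g^j\).

\begin{remark}\label{rem:sharp}
The mass exponent in \eqref{eq:rate} is optimal.  Fix \(J\), a unit
vector \(\nu\in\R^n\), and \(\phi\in C_c^\infty\) with \(\E_a(\phi)=1\).
For large \(k\), put
\[
 \phi_J=(2J)^{-1/2}\phi,\qquad
 u_k(x,y)=\sum_{i=1}^{2J}\phi_J(x,y-ik\nu).
\]
Then \(L=1\) and \(\M(u_k)=2J\M(\phi_J)\).  Along a subsequence, any
frame is orthogonal to all but at most one of these \(2J\) translation
frames.  Every profile of \((u_k)\) is thus a profile of one summand, and
has mass at most \(\M(\phi_J)\) by Lemma \ref{lem:subtraction}.  Any
decomposition satisfying \textup{(i)} and \textup{(ii)} therefore has
\[
 \liminf_k\M(w_k^J)\geq J\M(\phi_J)=2^{-q/2}\M(\phi)\,J^{-2/(Q-2)}.
\]
\end{remark}

\section{Minimizing and Palais--Smale sequences}

The two deductions below are standard and follow those in \cite{DY}.

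\begin{proof}[Proof of Corollary \ref{cor:min}]
Inequality \eqref{eq:sobolev} gives \(S_F>0\).  Testing \(S_F\) with
realizations gives \(S_F\leq S_\tau\), by Lemma \ref{lem:realization}.
Apply Theorem \ref{thm:main}, and put \(s_j=\M_{\tau_j}(p^j)>0\).  Then
\(\sum_js_j=1\) and
\[
 S_F\geq\sum_j\E_{\tau_j}(p^j)\geq\sum_jS_{\tau_j}s_j^{2/q}
 \geq S_F\sum_js_j^{2/q}.
\]
Since \(s^{2/q}>s\) for \(0<s<1\), there is exactly one profile.  It has
mass one and energy \(S_{\tau_1}=S_F\).  Now \eqref{eq:energy} gives
\(\E_a(w_k^1)\to0\).  Under the strict inequality, \(\tau_1=F\).
\end{proof}

\begin{remark}
In the escape case, the profile can be centred and the cutoff removed.
The extremals of mass one for \(S_E\) are \(\pm Z(\cdot-(\xi_0,\eta_0))\),
where \(Z\) is positive and radial, and \(Z,\nabla Z\) decay
exponentially \cite{GNN,Kwong}.  Replace \((X_k,b_k)\) by
\((X_k+\xi_0,b_k+|X_k|\eta_0)\).  The profile becomes \(\pm Z\), and
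Lemma \ref{lem:subtraction} gives \(\E_a(u_k\mp R_kZ)\to0\).  Since
\(c_k\leq1+|\xi|\) for large \(k\), dominated convergence gives
\(\D_kZ\to\D_EZ\) in \(L^2\).  By \eqref{eq:strong},
\(\|\D_k(T_ku_k\mp Z)\|_2\to0\).  This is the convergence in the moving
norm stated in \cite[Theorem~1.2]{DY}.
\end{remark}

\begin{proof}[Proof of Corollary \ref{cor:ps}]
The identity
\(Q^{-1}\E_a(u_k)=I_F(u_k)-q^{-1}\langle I_F'(u_k),u_k\rangle\) shows
that \((u_k)\) is bounded.  Hence \(\E_a(u_k)\to Qc\) and
\(\E_a(u_k)-\M(u_k)\to0\).  Apply Theorem \ref{thm:main}.  In the frame
of a profile \(p\), put \(v_k=T_ku_k\).  For \(\phi\in C_c^\infty\), the
functions \(T_k^{-1}\phi\) are bounded in \(H_a\).  Testing with them
gives
\[
 \int\D_kv_k\cdot\D_k\phi-\int\mu_k|v_k|^{q-2}v_k\phi\longrightarrow0.
\]
By Lemma \ref{lem:profile} and \eqref{eq:vitali} with \(s=q-1\), the
limit is \(\langle I_\tau'(p),\phi\rangle\).  So \(I_\tau'(p)=0\) by
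density, and \(\E_\tau(p)=\M_\tau(p)\geq S_\tau^{Q/2}\).  The profile
energies are summable, so \(J_*<\infty\) and \(\M(w_k^{J_*})\to0\).
Subtracting \eqref{eq:mass} from \eqref{eq:energy} gives
\(\E_a(w_k^{J_*})\to0\).  The formula for \(c\) follows from
\eqref{eq:energy}.
\end{proof}

\end{document}
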